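\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{Optimal particle approximation of the viscous Burgers equation,\\ uniformly in time and in the interaction range}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Brownian particles on $\R$ interacting through a Dirac mass mollified at scale $\ell$. We prove that the Kolmogorov distance between their empirical measure and the solution of the viscous Burgers equation is at most of order $N^{-1/2}+\ell$, with Gaussian tails, uniformly in time and with no relation between $\ell$ and $N$. The initial density only needs to be bounded. For centred mollifiers and Lipschitz data, $\ell$ can be replaced by $\ell^2$. On bounded time intervals, the trajectories converge to McKean-Vlasov trajectories at rate $N^{-1/2}+\ell$.

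For the mollified empirical measure in Bessel norm, we find the exact exponent of convergence and the exact range of admissible scales. These results improve the rate $N^{-1/6}$ of Olivera, Richard and Toma\v{s}evi\'c and answer their question about its optimality. The main tool is a microscopic Cole-Hopf transform with a two-body corrector.
\end{abstract}

\section{Introduction}

This paper concerns the viscous Burgers equation
\begin{equation}\label{eq:PDE}
\partial_t u=\partial^2_{xx}u-\lambda\,\partial_x(u^2),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0,
\end{equation}
where $u_0$ is a bounded probability density and $\lambda>0$. In this introduction $\lambda$ has its standard value $\frac12$. Given a smooth compactly supported probability density $V$ and a range $\ell\in(0,1]$, set $V_\ell=\ell^{-1}V(\cdot/\ell)$ and consider the particles
\begin{equation}\label{eq:IPS}
dX^i_t=b^i_t\,dt+\sqrt2\,dW^i_t,\qquad b^i_t=\frac{\lambda}{N}\sum_{k\neq i}V_\ell(X^i_t-X^k_t),\qquad 1\le i\le N.
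\end{equation}
The $W^i$ are independent Brownian motions, independent of the initial positions.

Olivera, Richard and Toma\v{s}evi\'c \cite{ORT} study this system for $\ell=N^{-\alpha}$. They keep the term $k=i$, which translates all particles at a common constant speed. Their main result \cite[Theorem 3.4]{ORT} is that the mollified empirical measure converges to $u$ in the Bessel space $H^\beta_p(\R)$, for $p\ge2$ and $\frac1p<\beta<1$, on bounded time intervals. Up to an arbitrarily small loss, the exponent of convergence is
\begin{equation}\label{eq:old}
\min\Big(\alpha\big(\beta-\tfrac1p\big),\ \tfrac12-\alpha\big(1+\beta-\tfrac1p\big),\ \xi_0\Big),
\end{equation}
where $\xi_0$ is the exponent at time $0$. This requires $\alpha<\frac12$ and gives at best $N^{-1/6}$. The same rate is deduced for the empirical measure and for the trajectories, and its optimality is left open.

Our main result is a Dvoretzky-Kiefer-Wolfowitz inequality for \eqref{eq:IPS}. Let $F^N_t$ and $F_t$ be the distribution functions of the empirical measure and of $u_t$. For i.i.d.\ initial positions with density $u_0$, Theorem~\ref{th:main} gives
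\begin{equation}\label{eq:intro}
\sup_{t\ge0}\ \PP\Big(\|F^N_t-F_t\|_\infty>C(\ell+r)\Big)\le Ce^{-Nr^2}\qquad\text{for all }N\ge1,\ \ell\in(0,1],\ r>0.
\end{equation}
If $V$ is centred and $u_0$ is Lipschitz, $\ell$ is replaced by $\ell^2$. Thus the optimal rate $N^{-1/2}$ holds at all times as soon as $\ell\le N^{-1/2}$, respectively $\ell\le N^{-1/4}$. There is no lower bound on $\ell$, which may be far smaller than the distance between neighbouring particles. We then deduce that the trajectories converge at rate $N^{-1/2}+\ell$ (Theorem~\ref{th:traj}).

Next we return to the system and the norms of \cite{ORT}. Under the same assumptions on the initial data, Theorem~\ref{th:bessel} replaces \eqref{eq:old} by
\[
\min\Big(\alpha,\ \tfrac12-\alpha\big(\beta+\tfrac12\big),\ \xi_0\Big)\qquad\text{for all }\alpha<\frac1{1+2\beta}.
\]
The first entry becomes $2\alpha$ for centred $V$ and smoother data. Both the exponent and the range of $\alpha$ are sharp.

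The proof of \eqref{eq:intro} has to overcome two difficulties.
\begin{itemize}
\item When $N\ell$ is small, or when $t$ is so large that the particles have spread out, the drift $b^i_t$ is not close to $\lambda u_t(X^i_t)$. So we do not compare drifts. We show instead that a function close to $e^{-\lambda F^N}$, corrected by a two-body term, nearly solves the heat equation. The remainder is controlled by the \emph{local} oscillation of $F^N-F$, integrated against a positive measure that counts collisions.
\item The equation is critical under diffusive scaling, and Gr\"onwall's lemma would produce a constant growing like a power of $t$. We use instead that the remainder varies slowly in space, so that it hardly contributes to the local oscillation. This gives \eqref{eq:intro} for $t\le r^{-6}$. Larger times are reduced to this case by restarting the system when it is well spread, and rescaling.
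\end{itemize}

\paragraph{Literature.}
The particle approximation of \eqref{eq:PDE} was proposed by McKean \cite{McKean}. Convergence without a rate was proved in \cite{CP,GK,Oel,OK}, and by Sznitman \cite{Sz} for the local time interaction, which corresponds to $\ell=0$. The rate $N^{-1/2}$ is known for a different system, in which the drift is a bounded function of the rank and the distribution function solves the conservation law; see Bossy and Talay \cite{BT} and Bencheikh and Jourdain \cite{BJ}.

For mollified local interactions, rates with $\ell$ logarithmic in $N$ are in \cite{JM,HRZ}. Besides \cite{ORT}, which is the closest work to ours, polynomial rates have been obtained for distributional kernels \cite{HJMRZ} and for density-dependent drifts \cite{BM}. Kim and Park \cite{KP} reach the whole regime $N\ell^d\to\infty$ for the porous medium equation. Cazacu, Richard and Toma\v{s}evi\'c \cite{CRT} obtain the exponent $\min(\alpha,\frac{1-d\alpha}{2})$ up to a small loss, uniformly in time, for small kernels in $L^k(\R^d)$ with $k>d$, a confining force and $\alpha<1/(d\vee2)$. The moderate interaction estimates in these works need many particles within range of each other. The entropy estimate of Jabin and Wang \cite{JW} for $W^{-1,\infty}$ kernels has a condition on the divergence that excludes the Dirac mass. We know of no earlier rate for \eqref{eq:IPS} that is uniform in time or in $\ell$.

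The microscopic Cole-Hopf transform is due to G\"artner \cite{Gar} for exclusion processes. For Brownian particles with point interactions, the corresponding structure appears in \cite{GK}, in Sasamoto and Spohn \cite{SS} and in Banerjee, Budhiraja and Rudzis \cite{BBR}. Our corrector, which adapts the transform to a positive range, is in the spirit of Zvonkin's method \cite{Zv}. Section~\ref{sec:mod} uses the mild formulation of \cite{ORT} and, as in \cite{CRT}, martingale inequalities in Lebesgue spaces. We do not address the Keller-Segel part of \cite{ORT}.

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} fixes the notation and introduces the collision measure. Section~\ref{sec:main} constructs the corrected transform, proves \eqref{eq:intro} and treats the trajectories. Section~\ref{sec:mod} deals with Bessel norms. The stochastic convolutions are estimated in Appendix~\ref{app:conv}, and the optimality statements are proved in Appendix~\ref{app:opt}.

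\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

\begin{itemize}[leftmargin=*]
\item $\|\cdot\|_p$ is the norm of $L^p(\R)$, and $\|f\|_{\beta,p}=\|(I-\Delta)^{\beta/2}f\|_p$ is that of $H^\beta_p(\R)$. Primes are space derivatives, $\br{\cdot,\cdot}$ is the duality bracket in space, and $\br t=\sqrt{1+t}$. The semigroup $P_t=e^{t\Delta}$ has kernel $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.
\item $V$ is a smooth probability density supported in $[-1,1]$; another compact support would only change constants. We do not assume that $V$ is even, and we set $m_1=\int zV(z)\,dz$.
\item $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$, $F^N_t(x)=\mu^N_t((-\infty,x])$, $F_t(x)=\int_{-\infty}^xu_t$ and $G_t=F^N_t-F_t$. The local mass and the local oscillation are
\[
\kappa_t=\sup_x\mu^N_t([x-\ell,x+\ell]),\qquad \omega_t=\sup_{|x-y|\le\ell}|G_t(x)-G_t(y)|.
\]
\end{itemize}
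The order $\nu\in\{1,2\}$ of the bias is determined by the following assumption.
\begin{itemize}
\item[$(\mathbf A_\nu)$] $u_0$ is a bounded probability density. If $\nu=2$, then moreover $m_1=0$ and $u_0$ is Lipschitz.
\end{itemize}
Unless stated otherwise, constants depend only on $\lambda$ and on an upper bound for $\|u_0\|_\infty$, and for $\|u_0'\|_\infty$ if $\nu=2$.

By $u$ we mean the Cole-Hopf solution, which is also the mild solution considered in \cite[Theorem 3.2]{ORT}. With $Z_t=e^{-\lambda F_t}\in[e^{-\lambda},1]$, it satisfies
\begin{equation}\label{eq:CH}
Z_t=P_tZ_0,\qquad u_t=\frac{P_t(u_0Z_0)}{Z_t},\qquad u_t'=\frac{(P_t(u_0Z_0))'}{Z_t}+\lambda u_t^2.
\end{equation}
In particular $u'$ is bounded if $u_0$ is Lipschitz. Under $(\mathbf A_\nu)$, these formulas and Taylor's formula give
\begin{equation}\label{eq:u}
\|u_t\|_\infty\le \frac C{\br t},\qquad \|u_t'\|_\infty\le \frac C{\sqrt t},\qquad \sup_x\Big|\int V_\ell(z)F_t(x\pm z)\,dz-F_t(x)\Big|\le C\ell^\nu.
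\end{equation}
An integration by parts shows that for $h\in W^{1,1}(\R)$,
\begin{equation}\label{eq:mu}
\br{\mu^N_t,|h|}\le C\br t^{-1}\|h\|_1+\|G_t\|_\infty\|h'\|_1.
\end{equation}

\subsection{Preliminary lemmas}

We start with a form of Esseen's smoothing inequality.

\begin{lemma}\label{lem:esseen}
Let $f$ be bounded and nonincreasing, $\zeta$ bounded and Lipschitz, and $\sigma>0$. Then
\[
\|f-\zeta\|_\infty\le2\|P_{\sigma^2}(f-\zeta)\|_\infty+9\sigma\|\zeta'\|_\infty.
\]
\end{lemma}
\begin{proof}
Let $D=\|f-\zeta\|_\infty$ and $a=6\sigma\|\zeta'\|_\infty$. We may assume $D>a$. If $(f-\zeta)(x)=D'>a$, then $f-\zeta\ge D'-a$ on $[x-6\sigma,x]$. As $g_{\sigma^2}$ gives mass at least $\frac34$ to $[-3\sigma,3\sigma]$, we get $P_{\sigma^2}(f-\zeta)(x-3\sigma)\ge\frac34(D'-a)-\frac14D$. If $(f-\zeta)(x)=-D'$, argue on $[x,x+6\sigma]$. Then let $D'\to D$.
\end{proof}

Let $Y_1\le\dots\le Y_N$ be the ranked particles and $b_j=\frac\lambda N\sum_{k\ne j}V_\ell(Y_j-Y_k)$. By Girsanov's theorem, ties occupy zero Lebesgue time and there are no triple ties. The decomposition of ranked semimartingales \cite{BG} therefore reads
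\begin{equation}\label{eq:rank}
dY_j=b_j\,ds+\sqrt2\,dB_j+dL_{j-1}-dL_j.
\end{equation}
Here the $B_j=\sum_i\int\one_{\{X^i=Y_j\}}dW^i$ are independent Brownian motions, $L_0=L_N=0$, and $L_j$ is continuous, nondecreasing and grows only when $Y_j=Y_{j+1}$.

Let $H(v)=v+v^2/2$ and $h_j=H(\frac jN)-H(\frac{j-1}N)$. Then $\frac1N\le h_j\le\frac2N$ and $h_{j+1}-h_j=N^{-2}$. The \emph{collision measure} is the nonnegative measure on $\R_+\times\R$ given by
\[
\Lambda(ds)=\sum_jh_jb_j\,\delta_{Y_j}\,ds+\frac1{N^2}\sum_j\delta_{Y_j}\,dL_j.
\]
A \emph{test function} is a smooth function $\phi_s(y)$ that decays rapidly in $y$ together with its derivatives. Since $H(F^N)=H(1)-\sum_jh_j\one_{(-\infty,Y_j)}$, It\^o's formula and \eqref{eq:rank} give
\begin{equation}\label{eq:H}
d\br{H(F^N_s),\phi_s}=\br{H(F^N_s),\partial_s\phi_s+\phi_s''}\,ds-\br{\Lambda(ds),\phi_s}-\sqrt2\sum_jh_j\phi_s(Y_j)\,dB_j.
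\end{equation}
The macroscopic counterpart of this identity is
\begin{equation}\label{eq:HPDE}
(\partial_s-\partial_{xx}^2)H(F)=-\big(1+\lambda(1+F)\big)u^2.
\end{equation}
The next bound holds for every initial configuration. It is the only source of the condition $\lambda<1$ below.

\begin{lemma}\label{lem:total}
Let $\lambda<1$, $T>0$, $y\ge1$, and let $w$ be a smooth probability density. With probability at least $1-Ce^{-Ny^2}$,
\[
\frac1N\sum_i\sup_{s\le T}|X^i_s-X^i_0|+\frac1{N^2}\sum_{i\ne k}\int_0^Tw(X^i_s-X^k_s)\,ds+\Lambda([0,T]\times\R)\le Cy\sqrt T,
\]
where $C$ depends only on $\lambda$.
\end{lemma}
\begin{proof}
Set $D=\frac1N\sum_i\int_0^Tb^i_s\,ds$ and $W^*=\frac1N\sum_i\sup_{s\le T}|W^i_s|$. As $b^i\ge0$, the first term is at most $D+\sqrt2W^*$. Take $\chi$ with $\chi''=w$ and $|\chi'|\le\frac12$, and let $f(x)=\frac1{2N^2}\sum_{i\ne k}\chi(x_i-x_k)$. Then $|\partial_if|\le\frac1{2N}$, and It\^o's formula shows that the second term is
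\[
\int_0^T\Delta f(X_s)\,ds=f(X_T)-f(X_0)-\int_0^T\nabla f(X_s)\cdot dX_s\le D+W^*-\sqrt2\int_0^T\nabla f(X_s)\cdot dW_s.
\]
For $w=V_\ell$ the left-hand side is $D/\lambda$, which bounds $D$ because $\lambda<1$. Finally, by \eqref{eq:rank},
\[
\Lambda([0,T]\times\R)=\sum_jh_j\big(Y_j(T)-Y_j(0)-\sqrt2B_j(T)\big)\le2(D+\sqrt2W^*)-\sqrt2\sum_jh_jB_j(T).
\]
All the martingales above have bracket at most $CT/N$, and $W^*/\sqrt T$ is an average of $N$ independent sub-Gaussian variables. The tail bound follows.
\end{proof}

\section{The particle system with an arbitrary range}\label{sec:main}

\subsection{Setting and preliminaries}

Let $N\ge2\lambda$, $v_-=\int_{-\infty}^0V$ and $v_+=1-v_-$. The microscopic Cole-Hopf transform is
\[
Z^N_s=\fq^{NF^N_s}=\fq^N+\sum_ja_j\one_{(-\infty,Y_j)},\qquad \fq=\frac{N-\lambda v_-}{N+\lambda v_+},\qquad a_j=\fq^{j-1}-\fq^j.
\]
Since $\log\fq=-\lambda/N+O(N^{-2})$, we have
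\begin{equation}\label{eq:a}
\log Z^N=-\lambda F^N+O(\tfrac1N),\qquad Na_j=\lambda e^{-\lambda j/N}+O(\tfrac1N),\qquad |a_k-a_j|\le C\frac{|k-j|}{N^2}.
\end{equation}
The corrector is built from two second primitives of $V_\ell$,
\[
\psi_+(z)=\int_z^\infty(y-z)V_\ell(y)\,dy,\qquad\psi_-(z)=\int_{-\infty}^z(z-y)V_\ell(y)\,dy.
\]
They satisfy $\psi_\pm'(0)=\mp v_\pm$ and $\psi_+(0)-\psi_-(0)=\ell m_1$. Write $\psi_{jk}=\psi_+(Y_j-Y_k)$ if $k<j$ and $\psi_{jk}=\psi_-(Y_j-Y_k)$ if $k>j$, and define $\psi'_{jk}$ likewise. Then
\begin{equation}\label{eq:psi}
\psi'_{jk}=\int_{-\infty}^{Y_j-Y_k}V_\ell-\one_{\{k<j\}},\qquad \max\big(\ell^{-1}|\psi_{jk}|,|\psi'_{jk}|\big)\le\one_{\{|Y_j-Y_k|\le\ell\}}.
\end{equation}
The corrector is the measure
\begin{equation}\label{eq:c}
\fc_s=\sum_ja_j\Psi_j\,\delta_{Y_j},\qquad\Psi_j=\frac\lambda{2N}\sum_{k\ne j}\psi_{jk},\qquad\text{so that}\quad0\le\fc_s\le C\ell\kappa_s\,\mu^N_s.
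\end{equation}
To measure the remainders, we set
\[
e_s=\omega_s+\kappa_s^2+\ell^\nu+\tfrac1N,\qquad\vartheta_s=\ell\kappa_s+\ell|m_1|,\qquad\varpi(dz)=\delta_0(dz)+\ell^{-1}\one_{[-\ell,\ell]}(z)\,dz.
\]

\begin{lemma}\label{lem:CH}
Assume $(\mathbf A_\nu)$. For every test function $\phi$,
\begin{equation}\label{eq:key}
\begin{split}
d\br{Z^N_s-\fc_s,\phi_s}={}&\br{Z^N_s-\fc_s,\partial_s\phi_s+\phi_s''}\,ds+\br{R^0(ds),\phi_s}+\br{R^1(ds)+R^2(ds),\phi_s'}\\
&+\frac1N\sum_j\Big(\gamma_j\phi_s(Y_j)+\int\phi_s'(Y_j+z)\,\pi_j(dz)\Big)dB_j.
\end{split}
\end{equation}
The signed measures $R^0,R^1,R^2$ and the predictable coefficients $\gamma_j,\pi_j$ do not depend on $\phi$. With $*$ denoting convolution in space, they satisfy
\[
|R^0|\le Ce_s\Lambda,\qquad|R^1|\le Ce_s\,\mu^N_s\,ds,\qquad|R^2|\le C\vartheta_s\,\Lambda*\varpi,\qquad|\gamma_j|\le C,\qquad|\pi_j|\le C\vartheta_s\varpi.
\]
\end{lemma}
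\begin{proof}
Let $\Phi(y)=\int_{-\infty}^y\phi$ and $\mathcal C=\br{\fc,\phi}$. Then $f=\br{Z^N-\fc,\phi}=\fq^N\int\phi+\sum_ja_j\Phi(Y_j)-\mathcal C$ is a smooth function of $(s,Y)$. Put
\[
A_j=\frac\lambda{2N}\sum_{k\ne j}\psi'_{jk},\qquad \check A_j=\frac\lambda{2N}\sum_{k\ne j}\psi'_{kj}.
\]
Since $\Delta_Y\Psi_j=b_j$, the term $\sum_ja_jb_j\phi(Y_j)$ cancels in It\^o's formula, which leaves
\begin{equation}\label{eq:ito}
\begin{split}
df={}&\br{Z^N-\fc,\partial_s\phi+\phi''}\,ds-2\sum_ja_jA_j\phi'(Y_j)\,ds-\sum_jb_j\,\partial_j\mathcal C\,ds\\
&+\sum_j(\partial_{j+1}-\partial_j)f\,dL_j+\sqrt2\sum_j\big(a_j\phi(Y_j)-\partial_j\mathcal C\big)dB_j.
\end{split}
\end{equation}

$\bullet$ By \eqref{eq:psi}, up to errors $O(1/N)$,
\[
A_j=\frac\lambda2\Big(\int V_\ell(z)F^N(Y_j-z)\,dz-\frac jN\Big),\qquad\check A_j=\frac\lambda2\Big(\frac jN-\int V_\ell(z)F^N(Y_j+z)\,dz\Big).
\]
As $F^N(Y_j-)\le j/N\le F^N(Y_j)$, the last bound in \eqref{eq:u} gives $|A_j|+|\check A_j|\le Ce_s$. The first sum in \eqref{eq:ito} thus defines $R^1$.

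$\bullet$ Differentiating $\mathcal C$ and rearranging,
\[
\partial_j\mathcal C=\Big(a_j(A_j-\check A_j)-\frac\lambda{2N}\sum_{k\ne j}(a_k-a_j)\psi'_{kj}\Big)\phi(Y_j)+a_j\Psi_j\phi'(Y_j)-\frac\lambda{2N}\sum_{k\ne j}a_k\psi'_{kj}\int_{Y_j}^{Y_k}\phi'.
\]
At most $N\kappa_s$ indices $k$ contribute, and they satisfy $|k-j|\le N\kappa_s$. So the coefficient of $\phi(Y_j)$ is $O(e_s/N)$. The other two terms integrate $\phi'(Y_j+\cdot)$ against a measure bounded by $C\ell\kappa_s\varpi/N$. Hence the second sum in \eqref{eq:ito} contributes to $R^0$ and $R^2$, and the martingale has the stated form.

$\bullet$ It remains to evaluate $(\partial_{j+1}-\partial_j)f$ when $Y_j=Y_{j+1}=y$. For $k\notin\{j,j+1\}$, the function $\Psi_k$ is symmetric in $(Y_j,Y_{j+1})$ and does not contribute. Let $\Psi_j^\circ,A_j^\circ$ be $\Psi_j,A_j$ without the term $k=j+1$. Then
\begin{align*}
(\partial_{j+1}-\partial_j)f={}&\Big(a_{j+1}-a_j+\frac\lambda N(v_+a_{j+1}+v_-a_j)\Big)\phi(y)-(a_{j+1}-a_j)\big(A_j^\circ\phi(y)+\Psi^\circ_j\phi'(y)\big)\\
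&-\frac\lambda{2N}\big(a_{j+1}\psi_+(0)-a_j\psi_-(0)\big)\phi'(y).
\end{align*}
The first bracket vanishes by the choice of $\fq$. As $\kappa_s\ge1/N$, the rest is $N^{-2}\big(O(e_s)\phi(y)+O(\vartheta_s)\phi'(y)\big)$, which again contributes to $R^0$ and $R^2$.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{th:main}
Assume $(\mathbf A_\nu)$. There is $C>0$ such that the following holds for all $N\ge1$, $\ell\in(0,1]$, $r>0$ and all initial positions.
\begin{enumerate}[label=(\roman*)]
\item For every $T>0$,
\[
\PP\Big(\sup_{s\le T}\|F^N_s-F_s\|_\infty>C\big(\|F^N_0-F_0\|_\infty+\ell^\nu+r\big)\Big)\le C\log(2+T)\,e^{-Nr^2}.
\]
\item If $\lambda<1$, in particular for the standard equation $\lambda=\frac12$, then for every $t\ge0$,
\[
\PP\Big(\sup_{t\le s\le2t+1}\|F^N_s-F_s\|_\infty>C\big(\|F^N_0-F_0\|_\infty+\ell^\nu+r\big)\Big)\le Ce^{-Nr^2}.
\]
\end{enumerate}
\end{theorem}

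\begin{remark}\label{rk:iid}
For i.i.d.\ initial positions with density $u_0$, the Dvoretzky-Kiefer-Wolfowitz inequality \cite{Mas} reads $\PP(\|G_0\|_\infty>r)\le2e^{-2Nr^2}$. Then (ii) gives \eqref{eq:intro} and
\[
\sup_{t\ge0}\EE\|F^N_t-F_t\|_\infty\le C(N^{-1/2}+\ell^\nu).
\]
By the central limit theorem at $t=0$, the term $N^{-1/2}$ cannot be improved. As $C$ does not depend on $\ell$, the theorem also holds with $\ell=0$ for any limit in law of \eqref{eq:IPS} as $\ell\to0$ with $N$ fixed.
\end{remark}

\begin{remark}
The dependence on $T$ in (i) cannot be removed: convergence holds uniformly on $[0,T_N]$ if and only if $\log\log(3+T_N)=o(N)$, see Proposition~\ref{prop:horizon}. Part (i) holds for every $\lambda>0$. We have not proved (ii) for $\lambda\ge1$.
\end{remark}

Both parts follow from a bound in which the tolerance may decrease with time. Let $T_n=2^n$.

\begin{proposition}\label{prop:core}
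Assume $(\mathbf A_\nu)$. There are $c_0,C>0$ with the following property. Let the initial positions be deterministic, and let $t\mapsto r_t$ be continuous and nonincreasing, with $\br t^{1/2}r_t$ nondecreasing and
\[
\max\big(\|G_0\|_\infty,\ell^\nu,N^{-1/2}\big)\le r_t\le c_0.
\]
Suppose that $\lambda<1$ or that $r_t$ is constant. Then for every integer $n_*\ge0$,
\[
\PP\big(\|G_t\|_\infty>Cr_t\text{ for some }t\le T_{n_*}\big)\le C\sum_{n=0}^{n_*}e^{-Nr_{T_n}^2}.
\]
\end{proposition}

\begin{proof}
We will choose a constant $K\ge2$, and then $c_0$ small in terms of $K$. Within this proof, $C$ does not depend on $K$.

\paragraph{Step 1: the good event.}
The map $t\mapsto\|G_t\|_\infty$ is continuous, being the maximum of the quantities $|F_t(Y_j)-\frac jN|$ and $|F_t(Y_j)-\frac{j-1}N|$. Let
\[
S=\inf\{t:\|G_t\|_\infty\ge K^2r_t\}.
\]
For $s\le S$ we have $\kappa_s\le C(\ell+K^2r_s)$. Since $\ell^2\le r_s$, we get for $K^4c_0\le1$ that
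\begin{equation}\label{eq:apriori}
\vartheta_s\le Cr_s,\qquad e_s\le\omega_s+Cr_s\le CK^2r_s.
\end{equation}
Set $I_0=[0,1]$, $I_n=[T_n/4,T_n]$ for $n\ge1$, and
\[
\sigma=\sigma_n=Kr_{T_n}\sqrt{T_n},\qquad\phi_s=\phi^{t,x}_s=g_{t-s+\sigma^2}(x-\cdot).
\]
Let $M^n_t(x)$ and $\widetilde M^n_t(x)$ be the stochastic integrals over $[0,t\wedge S]$ in \eqref{eq:key} and \eqref{eq:H} for this test function. By Lemma~\ref{lem:mart} they have continuous versions, so both identities hold for all $t\le S$ and $x\in\R$ simultaneously. By the same lemma and Lemma~\ref{lem:total}, outside an event of the probability allowed in the statement, we have for all $n\le n_*$
\begin{equation}\label{eq:good}
\sup_{t\in I_n}\big(\|M^n_t\|_\infty+\|\widetilde M^n_t\|_\infty\big)\le CKr_{T_n},\qquad\text{and}\qquad\Lambda([0,T_n]\times\R)\le C\sqrt{T_n}\ \text{ if }\lambda<1.
\end{equation}
From now on we argue pathwise under \eqref{eq:good}. Fix $t\le S\wedge T_{n_*}$, and let $n\ge0$ be minimal with $t\le T_n$. Put $t_0=0$ if $n=0$, and $t_0=t/2$ otherwise. Then $[t_0,t]\subset I_n$, and on $I_n$ we have $r_s\asymp r_t$ and $\br s\asymp\br t$. In particular $\sigma\asymp Kr_t\br t$.

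\paragraph{Step 2: bounds on the collisions.}
We claim that, uniformly in $x$,
\begin{align}
\int_0^tr_s\Big(\br{\Lambda(ds),\phi_s}+\br{\mu^N_s,|\phi_s'|}\,ds\Big)&\le Cr_t,\label{eq:K0}\\
\int_0^tr_s\br{\Lambda(ds),|\phi_s'|}\le\frac{CKr_t}{\br t},\qquad\int_0^tr_s\br{\mu^N_s,|\phi''_s|}\,ds&\le\frac{C(K+|\log r_t|)\,r_t}{\br t}.\label{eq:K1}
\end{align}
For $s_1<s_2\le t$ and $\tau>0$, apply $P_{t-s_i+\tau}$ to the identity \eqref{eq:H} with terminal time $s_i$, and subtract. This gives
\begin{equation}\label{eq:Lam}
\int_{s_1}^{s_2}\br{\Lambda(ds),P_\tau\phi_s}=\Big[P_{t-s+\tau}\widetilde M^n_s(x)-\br{H(F^N_s),P_\tau\phi_s}\Big]_{s=s_1}^{s=s_2}.
\end{equation}
If $s_1,s_2\in[t_0,t]$, we replace $F^N$ by $F$ at a cost $CK^2r_t$. By \eqref{eq:HPDE} and \eqref{eq:good}, the right-hand side is then at most $C\big(K^2r_t+(s_2-s_1)\br t^{-2}\big)$.

Cut $[t_0,t]$ into the intervals on which $t-s+\sigma^2\in[\tau_k,2\tau_k]$, where $\tau_k=2^k\sigma^2\le C\br t^2$. There are at most $C|\log r_t|$ of them. On the $k$-th one, $|\partial^m\phi_s|\le C\tau_k^{-m/2}P_{\tau_k}\phi_s$ for $m=0,1$. Hence
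\[
\int_{t_0}^t\br{\Lambda(ds),|\partial^m\phi_s|}\le C\sum_k\tau_k^{-m/2}\big(K^2r_t+\tau_k\br t^{-2}\big).
\]
For $m=0$ this is at most $C(K^2r_t|\log r_t|+1)\le C$, if $c_0$ is small. For $m=1$ it is at most $C(K^2r_t/\sigma+1/\br t)\le CK/\br t$. Next, with $\tau=t-s+\sigma^2$, inequality \eqref{eq:mu} gives on $[t_0,t]$
\[
\br{\mu^N_s,|\partial^m\phi_s|}\le C\tau^{-m/2}\big(\br t^{-1}+K^2r_t\tau^{-1/2}\big).
\]
The integral over $[t_0,t]$ is at most $C$ for $m=1$, and at most $C(K+|\log r_t|)/\br t$ for $m=2$.

There remains $[0,t_0]$ when $n\ge1$. On this interval $\|\partial^m\phi_s\|_\infty\le Ct^{-(m+1)/2}$ and $r_s\le r_t(\br t/\br s)^{1/2}$. So $\int_0^{t_0}r_s\,ds\le Ctr_t$, which settles the terms with $\mu^N$. If $\lambda<1$, the terms with $\Lambda$ are settled by
\[
\int_0^{t_0}r_s\,\Lambda(ds\times\R)\le Cr_t\sum_{k\le n}(t/T_k)^{1/4}\sqrt{T_k}\le Cr_t\sqrt t.
\]
If $r_s$ is constant, use instead $|\partial^m\phi_s|\le Ct^{-m/2}P_t\phi_s$ and \eqref{eq:Lam} with $(s_1,s_2)=(0,t_0)$, whose right-hand side is bounded. This proves the claim.

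\paragraph{Step 3: the local oscillation.}
Let $E_t=Z^N_t-Z_t$ and
\[
U_t(x)=\int_0^t\br{R^0(ds),\phi_s}+\int_0^t\br{R^1(ds),\phi_s'}.
\]
As $\partial_s\phi+\phi''=0$, the identity \eqref{eq:key} reads
\[
P_{\sigma^2}E_t-U_t=P_{t+\sigma^2}E_0+\br{\fc_t,\phi_t}-\br{\fc_0,\phi_0}+\int_0^t\br{R^2(ds),\phi'_s}+M^n_t.
\]
Each term on the right is at most $CKr_t$ in absolute value. For the first one, use \eqref{eq:a}. For the last two, use \eqref{eq:apriori}, \eqref{eq:K1} and \eqref{eq:good}, noting that $\varpi$ has mass $3$. By \eqref{eq:c} and \eqref{eq:mu}, $\br{\fc_t,\phi_t}\le Cr_t(1+K^2r_t/\sigma)\le CKr_t$. The same bound applies to $\br{\fc_0,\phi_0}$ if $n=0$, while $\br{\fc_0,\phi_0}\le Cr_0t^{-1/2}\le Cr_t$ if $n\ge1$.

At this stage we only know that $U_t=O(K^2r_t)$. However, $U_t$ varies slowly: by \eqref{eq:apriori} and \eqref{eq:K1}, for $c_0$ small,
\[
\|U_t'\|_\infty\le CK^2(K+|\log r_t|)\frac{r_t}{\br t}\le\frac{\sqrt{r_t}}{\br t}.
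\]
In particular $\|P_{\sigma^2}U_t-U_t\|_\infty\le CKr_t$. Lemma~\ref{lem:esseen} with $f=Z^N_t$ and $\zeta=Z_t+U_t$ now yields
\begin{equation}\label{eq:EU}
\|E_t-U_t\|_\infty\le CKr_t.
\end{equation}
By \eqref{eq:a}, $\lambda G_t=-\log(1+E_t/Z_t)+O(1/N)$, where $1+E_t/Z_t\ge1/C$ and $\|E_t\|_\infty\le CK^2r_t$. Since $\ell\le\sqrt{r_t}\le1/K$, it follows that
\[
\omega_t\le C\big(\|E_t-U_t\|_\infty+\ell\|U_t'\|_\infty+\ell\|E_t\|_\infty+\tfrac1N\big)\le CKr_t.
\]

\paragraph{Step 4: conclusion.}
The last bound holds for every $t\le S\wedge T_{n_*}$, so \eqref{eq:apriori} improves to $e_s\le CKr_s$. Then \eqref{eq:K0} gives $\|U_t\|_\infty\le CKr_t$. By \eqref{eq:EU} we obtain $\|G_t\|_\infty\le C_*Kr_t$, with $C_*\ge1$ independent of $K$. Choose $K=2C_*$. By continuity $S>T_{n_*}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Condition on the initial positions. The bounds are trivial if $r<N^{-1/2}$, and we may replace $r$ by $r+\|G_0\|_\infty+\ell^\nu$. So assume $r\ge\max(\|G_0\|_\infty,\ell^\nu,N^{-1/2})$. As $\|G_s\|_\infty\le1$, we may also assume that $r$ is below any fixed constant. Part (i) is then Proposition~\ref{prop:core} with $r_t=r$.

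\paragraph{Proof of (ii) for $t\le r^{-6}$.}
Let $T=T_{n_*}$ be the least power of two with $T\ge2t+1$, and take
\[
r_s=r\max\big(1,\br T/\br s\big)^{1/6}.
\]
Then $r_0\le2\sqrt r\le c_0$, and $r_s\le2r$ for $s\ge t$. Since $Nr^2\ge1$, the sum in Proposition~\ref{prop:core} is at most $Ce^{-Nr^2}$.

\paragraph{Proof of (ii) for $t>r^{-6}$.}
Put $t_*=r^2t$ and $\varrho=r^2\sqrt{t_*}$. Apply Lemma~\ref{lem:total} on $[0,t_*]$ with $w=g_{\varrho^2}$ and $y=1$, and call its constant $C_1$. Define the stopping time
\[
S=\inf\Big\{s:\frac1{N^2}\sum_{i\ne k}g_{\varrho^2}(X^i_s-X^k_s)\le\frac{C_1}{\sqrt{t_*}}\Big\}.
\]
With probability at least $1-C_1e^{-N}$,
\begin{equation}\label{eq:restart}
S\le t_*\qquad\text{and}\qquad\|F^N_S-F^N_0\|_1\le C_1\sqrt{t_*}.
\end{equation}
At time $S$, the mass $m$ of any interval of length $\varrho$ satisfies $m^2\le C\varrho/\sqrt{t_*}+1/N\le Cr^2$. So the distribution function $\bar F_0=F^N_S*\varrho^{-1}\one_{[0,\varrho]}$ satisfies
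\[
\|F^N_S-\bar F_0\|_\infty\le Cr,\qquad\|\bar F_0'\|_\infty\le C/\mathsf L,\qquad\text{where }\mathsf L=\varrho/r=r^2\sqrt t.
\]
Let $\bar F_s$ be the distribution function of the Burgers solution started from $\bar F_0'$.

On $\{S\le t_*\}$, condition on the past at time $S$. The process $\mathsf L^{-1}X_{S+\mathsf L^2s}$ solves \eqref{eq:IPS} with range $\ell/\mathsf L\le r$. The rescaled reference solution still solves \eqref{eq:PDE}, and its initial density is bounded by $C$. The interval $[t,2t+1]$ is mapped into $[r^{-4}/2,3r^{-4}]$. For small $r$, the first case thus applies with $\nu=1$ and with $Cr$ in place of $r$, on three intervals covering the latter. Hence, with conditional probability at least $1-Ce^{-Nr^2}$,
\[
\sup_{t\le s\le2t+1}\|F^N_s-\bar F_{s-S}\|_\infty\le Cr.
\]
It remains to compare $\bar F_{s-S}$ with $F_s$. By \eqref{eq:CH} and \eqref{eq:restart}, for $s\ge t$,
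\begin{align*}
\|\bar F_{s-S}-F_s\|_\infty&\le C\|P_{s-S}e^{-\lambda\bar F_0}-P_se^{-\lambda F_0}\|_\infty\\
&\le C\Big(\|\bar F_0-F^N_S\|_\infty+t^{-1/2}\|F^N_S-F^N_0\|_1+\|G_0\|_\infty+\|g_{s-S}-g_s\|_1\Big)\le Cr,
\end{align*}
because $\|g_{s-S}-g_s\|_1\le Ct_*/t$.
\end{proof}

\subsection{Trajectorial propagation of chaos}

We couple the particles with the McKean-Vlasov processes
\[
d\bar X^i_t=\lambda u_t(\bar X^i_t)\,dt+\sqrt2\,dW^i_t,\qquad\bar X^i_0=X^i_0,
\]
which are well defined by \eqref{eq:u}. In this subsection, constants may also depend on $T$ and $V$.

\begin{theorem}\label{th:traj}
Let $\lambda<1$ and $T>0$, and let the initial positions be i.i.d.\ with bounded density $u_0$. Then for all $N\ge2$ and $\ell\in(0,1]$,
\[
\EE\Big[\sup_{t\le T}|X^1_t-\bar X^1_t|\Big]\le C\big(N^{-1/2}+\ell\big).
\]
\end{theorem}

\begin{proof}
Take $\nu=1$ and set $\delta=N^{-1/2}+\ell$, $\cE=\delta+\sup_{s\le T}\|G_s\|_\infty$ and $|\Lambda|=\Lambda([0,T]\times\R)$. By Theorem~\ref{th:main}, Remark~\ref{rk:iid} and Lemma~\ref{lem:total}, all moments of $\cE/\delta$ and $|\Lambda|$ are bounded uniformly in $N$ and $\ell$. For $s\le T$ we have $e_s\le C\cE$ and $\vartheta_s\le2\delta$, and every interval of length $4\delta$ has $\mu^N_s$-mass at most $C\cE$.

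Call a family of processes $(\Upsilon^i)_{i\le N}$ \emph{negligible} if $\frac1N\sum_i\EE\sup_{t\le T}|\Upsilon^i_t|\le C\delta$. Martingales with bracket at most $C\cE^2$ are negligible, by the Burkholder-Davis-Gundy inequality. So are
\[
\frac{\cE^2}\delta,\qquad\cE|\Lambda|,\qquad\cE\int_0^Tb^i_s\,ds,\qquad\mathcal T^i=\Lambda\big(\{(s,y):s\le T,\ |y-X^i_s|\le2\delta\}\big),
\]
since the averages over $i$ of the last two are at most $C\cE|\Lambda|$. We will show that $\int_0^t(b^i_s-\lambda u_s(X^i_s))\,ds$ is negligible. The theorem then follows from Gr\"onwall's lemma with $\|u_s'\|_\infty\le Cs^{-1/2}$, and exchangeability.

\paragraph{Step 1: from range $\ell$ to range $\delta$.}
Let $\chi$ vanish near $-\infty$ and satisfy $\chi''=V_\ell-V_\delta$. Then $|\chi'|\le\one_{[-\delta,\delta]}$ and $|\chi|\le2\delta$. It\^o's formula for $\frac1N\sum_{k\ne i}\chi(X^i-X^k)$ gives
\[
\frac2N\sum_{k\ne i}\int_0^t(V_\ell-V_\delta)(X^i-X^k)\,ds=O(\delta)-\frac1N\sum_{k\ne i}\int_0^t\chi'(X^i-X^k)\,d(X^i-X^k).
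\]
The drift on the right is bounded by $C\cE\int_0^Tb^i+\mathcal T^i$, and the martingale has bracket at most $C(\cE^2+1/N)$. Also $V_\delta(0)/N\le C\delta$. Hence $\int_0^t\big(b^i_s-\lambda V_\delta*\mu^N_s(X^i_s)\big)ds$ is negligible.

\paragraph{Step 2: averaging along the trajectory.}
Let $J$ be the compactly supported primitive of $V_\delta-V$, and $\Pi_s=J*(Z^N_s-\fc_s-Z_s)$. By \eqref{eq:a} and \eqref{eq:c}, $|\Pi|+|\Pi'|\le C\cE$ and $|V_\delta'*\fc|\le C\cE^2/\delta$. Moreover $(Z^N)'=-\sum_ja_j\delta_{Y_j}$, where $Na_j=\lambda Z(x)+O(\cE)$ if $|Y_j-x|\le\delta$. Since $Z'=-\lambda Zu$ and $\|Z_s''\|_\infty\le Cs^{-1/2}$, we obtain
\begin{equation}\label{eq:Pi}
\Pi_s''=-\lambda Z_s\,\big(V_\delta*\mu^N_s-u_s\big)+O\big(\cE^2/\delta+\delta s^{-1/2}\big).
\end{equation}
For $s>0$, $\Pi_s(x)$ is a smooth function of $(s,x,Y)$. It\^o's formula and Lemma~\ref{lem:CH} with $\phi=J(x-\cdot)$ give
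\[
d\big[\Pi_s(X^i_s)\big]=2\Pi_s''(X^i_s)\,ds+\Pi'_s(X^i_s)\,dX^i_s+d\mathcal R^i_s+dm^i_s.
\]
Here $m^i$ comes from the martingale in \eqref{eq:key}, and its bracket has density at most $C/N$. The process $\mathcal R^i$ collects $R^0,R^1,R^2$ and the covariation of $\Pi'$ with $X^i$. The latter involves only the index $j$ with $Y_j=X^i$, so its density is $O(1/(N\delta))=O(\delta)$. As $|J|\le1$ and $|J'|\le C(1+\delta^{-1}\one_{[-\delta,\delta]})$, the total variation of $\mathcal R^i$ is at most
\[
C\big(\cE|\Lambda|+\cE^2/\delta+\mathcal T^i\big).
\]
Finally, the process $z_s=1/Z_s(X^i_s)$ is bounded, and $dz_s=O(s^{-1/2}+b^i_s)\,ds+O(1)\,dW^i_s$. In the product rule for $z_s\Pi_s(X^i_s)$, every term other than $2\int_0^tz_s\Pi''_s(X^i_s)\,ds$ is therefore negligible, and so this term is negligible too. By \eqref{eq:Pi}, so is $\int_0^t(V_\delta*\mu^N_s-u_s)(X^i_s)\,ds$. Together with Step 1, this completes the proof.
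\end{proof}

\section{The moderately interacting system in Bessel norm}\label{sec:mod}

\subsection{Setting and preliminaries}

Now let $\ell=N^{-\alpha}$ and fix $T>0$. Constants may depend on everything except $N$. The system of \cite{ORT}, which includes the term $k=i$, is
\[
\hat X^i_t=X^i_t+\theta_Nt,\qquad\theta_N=\lambda V(0)N^{\alpha-1}.
\]
Let $\hat\mu^N_t$ be its empirical measure, $\hat F^N_t=F^N_t(\cdot-\theta_Nt)$ its distribution function, and $u^N_t=V_\ell*\hat\mu^N_t$. For i.i.d.\ initial positions with density $u_0$, Theorem~\ref{th:main} gives at once
\begin{equation}\label{eq:self}
\EE\sup_{t\le T}\|\hat F^N_t-F_t\|_\infty\le CN^{-\min(\nu\alpha,\,1/2,\,1-\alpha)}.
\end{equation}
This is $N^{-1/2}$ for $\frac1{2\nu}\le\alpha\le\frac12$. For $\alpha=\frac12$ and $\lambda<1$, Theorem~\ref{th:traj} gives the same rate for the trajectories. The theorem also shows that, when $V(0)>0$, the limit is $u$ if and only if $\alpha<1$. For $\alpha=1$ it is $u_t(\cdot-\lambda V(0)t)$.

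For random variables $\zeta_N$, write $\zeta_N\prec N^{-\xi}$ if $\PP(\zeta_N>N^{-\xi+\varepsilon})=O(N^{-m})$ for all $\varepsilon,m>0$. By the Borel-Cantelli lemma, this implies $N^{\xi-\varepsilon}\zeta_N\to0$ almost surely for every $\varepsilon>0$. Let $p\in[2,\infty)$, $\beta\in[0,1)$ and $\|f\|_*=\|f\|_{\beta,p}+\|f\|_\infty$. We assume the following.
\begin{itemize}
\item[$(\mathbf B_\nu)$] $(\mathbf A_\nu)$ holds, $u_0\in H^\beta_p(\R)$, and $\|u^N_0-u_0\|_*\prec N^{-\xi_0}$ for some $\xi_0>0$. If $\nu=2$, then moreover $u_0\in W^{2,p}\cap W^{2,\infty}$ and $\|G_0\|_\infty\prec N^{-\xi_0}$.
\end{itemize}
When $\beta>1/p$, the norms $\|\cdot\|_*$ and $\|\cdot\|_{\beta,p}$ are equivalent, so the hypotheses of \cite[Theorem 3.4]{ORT} imply $(\mathbf B_1)$.

\subsection{Convergence}

\begin{theorem}\label{th:bessel}
Assume $(\mathbf B_\nu)$ and $0<\alpha<1/(1+2\beta)$. Then
\[
\sup_{t\le T}\|u^N_t-u_t\|_*\prec N^{-\xi},\qquad\xi=\min\Big(\nu\alpha,\ \tfrac12-\alpha\big(\beta+\tfrac12\big),\ \xi_0\Big).
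\]
\end{theorem}

\begin{remark}
If $\xi_0$ is not the smallest entry, the best choice of $\alpha$ gives $\xi=\nu/(2\nu+2\beta+1)$. In the uniform norm this is $\frac13$ for $\nu=1$ and $\frac25$ for $\nu=2$. Proposition~\ref{prop:sharp} shows that the exponent and the range of $\alpha$ are exact for i.i.d.\ samples of a smooth compactly supported density.
\end{remark}

\begin{proof}
Let $S=\inf\{t:\|u^N_t\|_\infty\ge1+\sup_s\|u_s\|_\infty\}$. For $t\le S\wedge T$, It\^o's formula gives
\begin{equation}\label{eq:mild}
u^N_t-u_t=P_t(u^N_0-u_0)-\lambda\int_0^t\partial_xP_{t-s}D_s\,ds+\hat M_t,
\end{equation}
where
\begin{align*}
\hat M_t&=-\frac{\sqrt2}N\sum_i\int_0^{t\wedge S}P_{t-s}V_\ell'(\cdot-\hat X^i_s)\,dW^i_s,\\
D&=V_\ell*(u^N\hat\mu^N)-u^2=V_\ell*\big((u^N-u)\hat\mu^N\big)+u\,(u^N-u)+\Gamma,\\
\Gamma(x)&=\int V_\ell(x-y)\big(u(y)-u(x)\big)\hat\mu^N(dy).
\end{align*}
For $s<S$, the density $u^N_s$ is bounded in every $L^q$. Hence
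\[
\|D_s\|_q\le C\|u^N_s-u_s\|_\infty+\|\Gamma_s\|_q,\qquad q\in\{p,\infty\}.
\]

$\bullet$ Let $\nu=1$. From $|\Gamma(x)|\le u^N(x)\int_{-\ell}^\ell|u'(x+z)|\,dz$ we get $\|\Gamma_s\|_q\le C\ell\|u'_s\|_q$. Multiplication by the bounded Lipschitz function $Z_0$ preserves $H^\beta_p$, so \eqref{eq:CH} gives $\|u'_s\|_p\le Cs^{-(1-\beta)/2}$. Thus
\begin{equation}\label{eq:Gamma}
\sup_{s<S\wedge T}\Big(s^{1/2}\|\Gamma_s\|_\infty+s^{(1-\beta)/2}\|\Gamma_s\|_p\Big)\prec N^{-\xi}.
\end{equation}

$\bullet$ Let $\nu=2$. By \eqref{eq:CH}, $u_s$ is bounded in $W^{2,p}\cap W^{2,\infty}$. Write $\hat\mu^N=u+(\hat F^N-F)'$ in $\Gamma$. The first part is $V_\ell*u^2-u\,V_\ell*u$, which is $O(\ell^2)$ in $L^q$ because $m_1=0$. After an integration by parts, the second part is at most
\[
C\|\hat F^N-F\|_\infty\,\ell^{-1}\int_{-\ell}^\ell|u'(x+z)|\,dz.
\]
Since $1-\alpha\ge\xi$, Theorem~\ref{th:main}(i) gives $\sup_{s\le T}\|\hat F^N_s-F_s\|_\infty\prec N^{-\xi}$. So \eqref{eq:Gamma} holds again.

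$\bullet$ By Lemma~\ref{lem:mart2}, $\sup_{t\le T}\|\hat M_t\|_*\prec N^{-\xi}$. Take the uniform norm in \eqref{eq:mild}, and use \eqref{eq:Gamma} and Gr\"onwall's lemma with kernel $(t-s)^{-1/2}$. We obtain $\sup_{t\le S\wedge T}\|u^N_t-u_t\|_\infty\prec N^{-\xi}$. As $\xi>0$, it follows that $\PP(S\le T)=O(N^{-m})$ for all $m$. Now take the Bessel norm in \eqref{eq:mild}. We have $\|\partial_xP_\tau f\|_{\beta,p}\le C\tau^{-(1+\beta)/2}\|f\|_p$ for $\tau\le T$, and $\int_0^t(t-s)^{-(1+\beta)/2}s^{-(1-\beta)/2}ds$ is a finite constant. This gives the result.
\end{proof}

\appendix

\section{Stochastic convolution integrals}\label{app:conv}

\begin{lemma}\label{lem:mart}
In the setting of Step 1 of Proposition~\ref{prop:core}, each of the fields $M=M^n$ and $M=\widetilde M^n$ has a continuous version, and
\[
\PP\Big(\sup_{t\in I_n}\|M_t\|_\infty>C\sqrt K\,r_{T_n}\Big)\le e^{-Nr_{T_n}^2},
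\]
where $C$ does not depend on $K$ or $n$.
\end{lemma}
\begin{proof}
Continuity follows from Kolmogorov's criterion, since $\sigma>0$. For $s\le S\wedge T_n$, the monotonicity of $\br s^{1/2}r_s$ gives $r_s\le C\sigma/(K\br s)$. Hence
\begin{equation}\label{eq:A1}
\vartheta_s\le C\sigma,\qquad\|G_s\|_\infty/\sigma\le CK/\br s.
\end{equation}
Let $t,t'\in I_n$ and $a,a'\in[0,\sqrt{T_n}]$. Put $\mathsf d=(|a-a'|+|t-t'|^{1/2})/\sqrt{T_n}$ and
\[
\tilde f_s=g_{t-s}(a+\cdot)\one_{\{s<t\}}-g_{t'-s}(a'+\cdot)\one_{\{s<t'\}},\qquad f_s=P_{\sigma^2}\tilde f_s.
\]
The increment $M_t(x+a)-M_{t'}(x+a')$ is a stochastic integral whose bracket satisfies
\[
Q(x)\le\frac CN\int_0^{S\wedge T_n}\!\!\int\br{\mu^N_s,(f_s^2+\sigma^2f_s'^2)(x-z-\cdot)}\,\varpi(dz)\,ds.
\]
We have $\|f_s\|_2+\sigma\|f_s'\|_2+\sigma^2\|f_s''\|_2\le C\|\tilde f_s\|_2$. Using \eqref{eq:mu} and \eqref{eq:A1} for the supremum, and Fubini's theorem for the integral, we get
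\begin{equation}\label{eq:Q}
\|Q\|_\infty+T_n^{-1/2}\|Q\|_1\le\frac{CK}N\int_0^{T_n}\br s^{-1}\|\tilde f_s\|_2^2\,ds\le\frac{CK\mathsf d}N.
\end{equation}
To see the last inequality, note that $\int_0^\infty\|\tilde f_s\|_2^2\,ds\le C\mathsf d\sqrt{T_n}$ by Plancherel's identity. This covers $s\ge T_n/8$, and all $s$ if $n=0$. If $n\ge1$ and $s\le T_n/8$, the mean value theorem gives $\|\tilde f_s\|_2^2\le C\mathsf d/\sqrt{T_n}$, which suffices. The bracket of $M_t(x+a)$ itself satisfies \eqref{eq:Q} with $\mathsf d=1$, since $\int_0^t\br s^{-1}(t-s)^{-1/2}ds\le\pi$.

Equip $\Omega\times\R$ with the measure $\PP\otimes T_n^{-1/2}dx$, and let $m\ge16$. The Burkholder-Davis-Gundy inequality holds in $L^m$ with constant $C\sqrt m$, and $Q^{m/2}\le\|Q\|_\infty^{m/2-1}Q$. So the increment has norm at most $C\sqrt{mK\mathsf d/N}$ in $L^m(\Omega\times\R)$. We now chain dyadically in $(t/T_n,a/\sqrt{T_n})$. Level $k$ has at most $C4^k$ increments, each with $\mathsf d\le C2^{-k/2}$. Therefore
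\[
\Big\|\sup_{t,a}|M_t(x+a)|\Big\|_{L^m(\Omega\times\R)}\le C\sqrt{mK/N}\,\sum_{k\ge0}4^{k/m}2^{-k/4}\le C\sqrt{mK/N}.
\]
The left-hand side dominates the $L^m(\Omega)$ norm of $\sup_{t\in I_n}\|M_t\|_\infty$. We conclude by Markov's inequality with $m=16Nr_{T_n}^2$.
\end{proof}

\begin{lemma}\label{lem:mart2}
In the setting of Theorem~\ref{th:bessel}, $\sup_{t\le T}\|\hat M_t\|_*\prec N^{-1/2+\alpha(\beta+1/2)}$.
\end{lemma}
\begin{proof}
For $s<S$, an interval $I$ of length $\ell$ has mass $\hat\mu^N_s(I)\le\int_{I+[-\ell,\ell]}u^N_s\le C\ell$. Summing Sobolev's inequality over a partition into such intervals gives $\br{\hat\mu^N_s,f^2}\le C(\|f\|_2^2+\ell^2\|f'\|_2^2)$. Also,
\[
\int_0^\infty\|\partial^{k+1}P_\tau V_\ell\|_2^2\,d\tau=\tfrac12\|\partial^kV_\ell\|_2^2=C_k\ell^{-1-2k}.
\]
So for $k=0,1$, the bracket $Q_k(x)$ of the stochastic integral $\partial^k\hat M_t(x)$ satisfies $\|Q_k\|_\infty+\|Q_k\|_1\le CN^{-1}\ell^{-1-2k}$. For $q\in[2,\infty)$ and $m\ge2$, the Burkholder-Davis-Gundy inequality in $L^q$ \cite{NVW} gives
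\[
\EE\|\partial^k\hat M_t\|_q^m\le C\,\EE\|Q_k^{1/2}\|_q^m\le C\big(N^{-1/2}\ell^{-1/2-k}\big)^m.
\]
The derivatives of $V_\ell$ are bounded by powers of $N$. Hence the same inequality bounds the norm of $\partial^k(\hat M_t-\hat M_{t'})$ in $L^m(\Omega;L^q)$ by $CN^a|t-t'|^{1/2}$, with $a$ independent of $m$. Take a geometric mean of the two bounds with a small weight on the second, and apply Kolmogorov's criterion with $m$ large. This yields $\sup_{t\le T}\|\partial^k\hat M_t\|_q\prec N^{-1/2}\ell^{-1/2-k}$. We conclude with
\begin{equation}\label{eq:interp}
\|f\|_{\beta,p}\le C\|f\|_p^{1-\beta}\big(\|f\|_p+\|f'\|_p\big)^\beta,\qquad\|f\|_\infty\le C\|f\|_q^{1-1/q}\|f'\|_q^{1/q},
\end{equation}
where $q$ is arbitrarily large.
\end{proof}

\section{Optimality for i.i.d.\ initial positions}\label{app:opt}

In this appendix the $X^i_0$ are i.i.d.\ with density $u_0$.

\begin{proposition}\label{prop:sharp}
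Let $u_0\in C_c^\infty(\R)$, $\alpha\in(0,1]$, $p\in[2,\infty)$ and $\beta\in[0,1)$. Take $\nu=1$ if $m_1\ne0$ and $\nu=2$ otherwise, and set $\xi_*=\min(\nu\alpha,\frac12-\alpha(\beta+\frac12))$. If $\xi_*>0$, then $(\mathbf B_\nu)$ holds with $\xi_0=\xi_*$. In all cases there is $c>0$ such that, for large $N$,
\[
\PP\big(\|u^N_0-u_0\|_{\beta,p}\ge cN^{-\xi_*}\big)\ge c.
\]
In particular, convergence in $H^\beta_p$ fails when $\alpha\ge1/(1+2\beta)$.
\end{proposition}
\begin{proof}
All functions below are supported in a fixed compact set. By Taylor's formula and $\int z^2V>0$, the bias $V_\ell*u_0-u_0$ is of exact order $\ell^\nu$ in each of our norms. As $N\ell\ge1$, Rosenthal's inequality gives, for $k=0,1$ and $m\ge2$,
\[
\EE|\partial^k(u_0^N-V_\ell*u_0)(x)|^m\le C(N\ell^{1+2k})^{-m/2}.
\]
With \eqref{eq:interp} and Remark~\ref{rk:iid}, this proves the first claim. It also gives $\EE\|u^N_0-u_0\|_{\beta,2}^4\le CN^{-4\xi_*}$. On the other hand, for large $N$,
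\[
\EE\|u^N_0-u_0\|_{\beta,2}^2=\|V_\ell*u_0-u_0\|^2_{\beta,2}+\tfrac1N\big(\|V_\ell\|_{\beta,2}^2-\|V_\ell*u_0\|_{\beta,2}^2\big)\ge cN^{-2\xi_*}.
\]
The Paley-Zygmund inequality gives the lower bound for $p=2$. For functions with a fixed compact support, $\|f\|_{\beta,2}\le C\|f\|_{\beta,p}$, which gives the general case.
\end{proof}

\begin{proposition}\label{prop:horizon}
Let $u_0$ be bounded, $\ell=\ell_N\to0$, and let $(T_N)$ be any sequence of time horizons. For the system \eqref{eq:IPS}, $\sup_{t\le T_N}\|G_t\|_\infty\to0$ in probability if and only if $\log\log(3+T_N)=o(N)$.
\end{proposition}
\begin{proof}
Sufficiency is Theorem~\ref{th:main}(i). Conversely, suppose that $\log T_N\ge e^{cN}$ along a subsequence. For a large constant $A$, let $\eta=e^{\lambda-A^2/4}$ and $m=\lceil3\eta N\rceil$. As $u_t\le e^\lambda P_tu_0$, we have $1-F_t(A\sqrt t)\le2\eta$ for large $t$. Relabel the particles so that the first $m$ are initially the rightmost ones. With probability tending to $1$, they all start to the right of $-\sqrt N$.

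Let $t_k=N^k$. The events
\[
\mathcal A_k=\big\{W^i_{t_k}-W^i_{t_{k-1}}\ge(A+2)\sqrt{t_k}\ \text{ for all }i\le m\big\},\qquad k\ge1,
\]
are independent, and $\PP(\mathcal A_k)\ge e^{-CA^2m}\ge e^{-cN/2}$ for $A$ large. So with probability tending to $1$, one of those with $t_k\le T_N$ occurs. Condition on $k$ being the last such index. This does not affect $W_{t_{k-1}}$, so $\min_iW^i_{t_{k-1}}\ge-\sqrt{t_k}$ except with probability $Ne^{-N/2}$. Since the drifts are nonnegative, we then have $X^i_{t_k}>A\sqrt{t_k}$ for all $i\le m$. Hence $\|G_{t_k}\|_\infty\ge\eta$.
\end{proof}

\end{document}
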